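# Varieties with and without smooth noncommutative thickenings

Claude

*Autonomous unpublished manuscript*

**Abstract.** I consider the existence problem for NC-smooth thickenings, in the sense of M. Kapranov, of smooth complex varieties. Using the construction by which A. Onishchik produced non-split supermanifolds, I attach a first-order thickening to each $(1,1)$-class $\omega$ and calculate the leading obstruction to extending it. It turns out that a compact Hermitian symmetric space has an NC-smooth thickening if and only if it is a product of Grassmannians. Smooth projective varieties with no such thickening exist in every dimension $\ge3$, and in every birational class of dimension $\ge5$. In contrast, every surface of general type has one: the thickening attached to $\omega$ extends to all orders precisely when $\omega^2$ equals the signature.

## 1. Introduction

An NC-smooth thickening of a variety $M$ is a sheaf of associative algebras whose abelianization is $\mathcal O_M$ and whose completed stalks are algebras of power series in non-commuting variables. For instance, the change of coordinates $(x,y)\mapsto(x^{-1},yx^{-1})$ on $\mathbb P^2$ makes sense when $x$ and $y$ do not commute, and such changes define a thickening of the plane.

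Kapranov [8] introduced the notion. He constructed thickenings of all smooth affine varieties and of the flag varieties of $\mathrm{GL}_n$, and described the obstructions in general. Polishchuk and Tu [12] treated varieties with a torsion-free connection. Versions for moduli spaces are studied in [3], [8], [13], and the general structure theory in [2], [11]. The basic question is whether *every* smooth variety has an NC-smooth thickening. To my knowledge, no variety without one has been exhibited. The difficulty is that the first obstruction depends on a free parameter in $H^1(M,\Omega^2\otimes\Theta)$, where $\Theta$ is the tangent sheaf.

The same group appears in Onishchik's work [10] on supermanifolds with retract $(M,\Omega)$. He represented a closed $(1,1)$-form $\omega$ by a cocycle of $1$-forms $\psi_{ij}$ and reglued the sheaf of forms by the automorphisms $\mathrm{id}+\psi_{ij}d$. He then used Bott's theorem to decide, for Hermitian symmetric spaces, whether this gives all regluings. I apply both steps to thickenings. For the reglued thickening, the leading obstruction becomes an explicit equation between $\omega^2$ and the square of the Atiyah class (Proposition 3.4).

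On a quadric of dimension $\ge3$ this equation has no solution, which leads to a negative answer to the existence question. Among compact Hermitian symmetric spaces, only the products of Grassmannians have thickenings (Theorem 4.5). The smallest counterexample obtained is the three-dimensional quadric, and every smooth projective variety of dimension $\ge5$ becomes a counterexample after three blow-ups (Theorem 4.6).

On a surface the same equation says that $\omega^2$ is the signature, so a complex multiple of a Kähler class solves it. I deduce that every surface of general type has an NC-smooth thickening, as does a suitable blow-up of any projective surface (Theorem 5.3).

The idea of expressing the first obstruction as an associator of a noncommutative Atiyah class is Kapranov's [8, §4]; see also [9]. I reprove it in the form needed here (Proposition 3.3).

## 2. Generalities about noncommutative thickenings

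### 2.1. Algebraic background

Varieties are smooth, connected and defined over $\mathbb C$, and $n=\dim M$. We regard $2$-forms as bilinear forms by the rule $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

For an associative algebra $R$, let $F^dR$ be the span of the products $r_0\lambda_1r_1\cdots\lambda_kr_k$, where $\lambda_i$ is an iterated commutator of $m_i\ge2$ elements and $\sum(m_i-1)\ge d$. The associated graded algebra is commutative, and the commutator makes it a Poisson algebra generated by $R/F^1$.

A finitely generated algebra $R$ with $F^{d+1}R=0$ is *$d$-smooth* if homomorphisms from $R$ lift along central square-zero extensions of algebras satisfying $F^{d+1}=0$. A *$d$-smooth thickening* of $M$ is a sheaf of algebras $\mathcal R$, together with an isomorphism $\mathcal R/F^1\simeq\mathcal O$, which over affine open sets is obtained by localizing a $d$-smooth algebra. An *NC-smooth thickening* is the inverse limit of $d$-smooth thickenings $\mathcal R_d$ such that $\mathcal R_d/F^d=\mathcal R_{d-1}$.

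We use two facts from [8, §§1, 2, 4].

1. An affine variety has a $d$-smooth thickening, unique up to isomorphism. Any isomorphism between the quotients of two such thickenings by $F^d$ lifts.
2. Let $\mathcal R$ be a $(d-1)$-smooth thickening of $M$. Choose an affine cover $(U_i)$, $d$-smooth extensions $\widetilde{\mathcal R}_i$ of $\mathcal R|_{U_i}$, and isomorphisms $\varphi_{ij}:\widetilde{\mathcal R}_j\to\widetilde{\mathcal R}_i$ lifting the identity. The ideals $F^d\widetilde{\mathcal R}_i$ glue to a coherent $\mathcal O$-module $\mathcal P^d$. The maps $\varphi_{ij}\varphi_{jk}\varphi_{ik}^{-1}-\mathrm{id}$ are derivations $\mathcal O\to\mathcal P^d$, and they define the *obstruction class* in $H^2(M,\mathcal P^d\otimes\Theta)$. This class vanishes if and only if $\mathcal R$ extends to a $d$-smooth thickening.

**2.2. Example (Thickenings of order one, [8]).** The *standard* $1$-smooth thickening is $\mathcal O\oplus\Omega^2$ with the product
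$$(f+\beta)*(f'+\beta')=ff'+(f\beta'+f'\beta+df\wedge df').$$
Its automorphisms inducing the identity on $\mathcal O$ are the maps
$$f+\beta\mapsto f+\beta+df\circ b,$$
where $b$ is a section of $\Omega^2\otimes\Theta$, viewed as a skew map $\Theta\times\Theta\to\Theta$. Hence every $1$-smooth thickening is obtained by regluing the standard one with a cocycle $(b_{ij})$. We denote the result by $\mathcal R_b$, where $b\in H^1(M,\Omega^2\otimes\Theta)$.

**2.3. Example (Grassmannians, [8]).** A chart of a Grassmannian is described by a matrix $Z^I$ having the unit matrix in the rows $I$. The charts are related by $Z^J=Z^I(Z^I_J)^{-1}$, where $Z^I_J$ consists of the rows $J$. These formulas satisfy the cocycle condition even if the remaining entries of $Z^I$ are free variables, so they define an NC-smooth thickening. Using them in each factor, with all variables free, we get an NC-smooth thickening of any product of Grassmannians.

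For $1\le k\le d+1$, let $\mathcal P^{d,k}\subset\mathcal P^d$ be the submodule generated by products of at least $k$ commutators. Thus $\mathcal P^{d,1}=\mathcal P^d$ and $\mathcal P^{d,d+1}=0$.

**2.4. Lemma (The sheaves $\mathcal P^d$).** *The sheaf $\mathcal P^{d,k}/\mathcal P^{d,k+1}$ is a quotient of a finite direct sum of copies of $(\Omega^1)^{\otimes(d+k)}$.*

*Proof.* It is generated by products of $k$ iterated Poisson brackets involving $d+k$ functions in all. Substituting a product $fg$ for one of these functions gives the two Leibniz terms, plus terms in which one bracket is replaced by a product of two. Hence, modulo $\mathcal P^{d,k+1}$, each of the finitely many patterns of brackets is a derivation in every argument. $\square$

## 3. The obstruction of order two

From now on, $M$ is projective.

### 3.1. A family of thickenings parametrized by $(1,1)$-classes

As in [10], define $j:\Omega^1\to\Omega^2\otimes\Theta$ by
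$$j(\psi)(u,v)=\psi(u)v-\psi(v)u.$$
The contraction of $j(\psi)$ is $(n-1)\psi$. So $j$ is injective on cohomology for $n\ge2$, and it is an isomorphism of sheaves for $n=2$.

Let $\omega\in H^1(M,\Omega^1)=H^{1,1}(M)$ be given by a cocycle $(\psi_{ij})$. Since $df\circ j(\psi)=\psi\wedge df$, the thickening $\mathcal R_{j(\omega)}$ is glued by Onishchik's automorphisms $\mathrm{id}+\psi_{ij}d$.

In the analytic topology, the $\psi_{ij}$ can be chosen closed. The automorphisms then commute with $d$ and preserve the Fedosov product $\alpha\wedge\beta+d\alpha\wedge d\beta$ on even forms (cf. [5]). Thus $\mathcal R_{j(\omega)}$ is the even part of the structure sheaf of Onishchik's supermanifold, endowed with this product and truncated in degrees $\ge4$.

### 3.2. The Atiyah class

A formula involving several cohomology classes will denote their cup product, in the order written, followed by the indicated contraction. Classes of degree one anticommute.

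Choose torsion-free connections $\nabla_i$ on the $U_i$, and define symmetric maps $a_{ij}:\Theta\times\Theta\to\Theta$ by
$$\alpha\circ a_{ij}=\nabla_i\alpha-\nabla_j\alpha,\qquad\alpha\in\Omega^1.$$
Their class $a\in H^1(M,S^2\Omega^1\otimes\Theta)$ is the Atiyah class of $\Theta$. Viewed in $H^1(M,\Omega^1\otimes\mathcal End\,\Theta)$, it will be denoted by $A$. Its powers $A^k$ lie in $H^k(M,\Omega^k\otimes\mathcal End\,\Theta)$.

We embed the ring $\bigoplus H^k(M,\Omega^k)$ into $H^*(M,\mathbb C)$ so that the Atiyah class of a line bundle is its first Chern class. Then
$$p_k:=\operatorname{tr}A^k=k!\,\mathrm{ch}_k(\Theta).$$
For any $\omega\in H^1(M,\Omega^1)$ we have
$$\omega\circ a=0\quad\text{in }H^2(M,S^2\Omega^1).\tag{1}$$
Indeed, the coboundary of $(\nabla_i\psi_{ij})$ is $(-\psi_{jk}\circ a_{ij})$, and $S^2\Omega^1$ is a direct summand of $(\Omega^1)^{\otimes2}$.

For bilinear maps $m,m':\Theta\times\Theta\to\Theta$, or classes of such maps, set
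$$\Phi(m,m')(u,v,w)=m(m'(u,v),w)+m(u,m'(v,w)).$$
For $b\in H^1(M,\Omega^2\otimes\Theta)$, define
$$o(b)=\Phi(a,a)+\Phi(b,b)\in H^2(M,(\Omega^1)^{\otimes3}\otimes\Theta).$$
Let $\mathcal L\subset(\Omega^1)^{\otimes3}$ be the direct summand spanned by the elements $[\alpha,[\beta,\gamma]]$. Its sections, as trilinear forms, have zero cyclic sum and are invariant under the reversal $(u,v,w)\mapsto(w,v,u)$.

**3.3. Proposition (The leading obstruction).** *There is an isomorphism $\mathcal P^2/\mathcal P^{2,2}\simeq\mathcal L$ under which the image of the obstruction class of $\mathcal R_b$ is a non-zero constant multiple of $o(b)$. In particular, $o(b)\in H^2(M,\mathcal L\otimes\Theta)$, and $o(b)=0$ whenever $\mathcal R_b$ extends to a $2$-smooth thickening.*

*Proof.* Let $\mathcal T=\bigoplus_{k\le3}(\Omega^1)^{\otimes k}$ be the truncated tensor algebra over $\mathcal O$. It satisfies $F^3\mathcal T=0$. On $U_i$, where $\mathcal R_b$ is standard, the formula
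$$f+\beta\mapsto f+df+\tfrac12(\nabla_idf+\beta)\tag{2}$$
defines a homomorphism to $\mathcal T/(\Omega^1)^{\otimes3}$. By $2$-smoothness, it lifts to a homomorphism $\tau_i:\widetilde{\mathcal R}_i\to\mathcal T$.

The restriction of $\tau_i$ to $\mathcal P^2$ kills $\mathcal P^{2,2}$ and sends $[f,[g,h]]$ to $[df,[dg,dh]]$. By the proof of Lemma 2.4, skew symmetry and the Jacobi identity, the opposite assignment defines a surjection $\mathcal L\to\mathcal P^2/\mathcal P^{2,2}$. The two maps are therefore mutually inverse.

Any two homomorphisms $\widetilde{\mathcal R}_j\to\mathcal T$ lifting $f\mapsto f+df$ differ by a unique unipotent $\mathcal O$-algebra automorphism of $\mathcal T$. Indeed, suppose they agree in degrees $<k$, where $k=2$ or $3$. Their difference in degree $k$ is a derivation, that is, an $\mathcal O$-linear map $\Omega^1\to(\Omega^1)^{\otimes k}$, and adding this map to the generators of $\mathcal T$ removes the difference. Uniqueness holds because the image of either homomorphism generates $\mathcal T$ over $\mathcal O$.

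Thus $\tau_i\varphi_{ij}=g_{ij}\tau_j$ for such automorphisms $g_{ij}$. By (2),
$$g_{ij}(\alpha)=\alpha+\tfrac12\,\alpha\circ m_{ij}+\nu_{ij}(\alpha),\qquad m_{ij}=a_{ij}+b_{ij},$$
where $\alpha\in\Omega^1$ and $\nu_{ij}(\alpha)\in(\Omega^1)^{\otimes3}$. The image of the obstruction cocycle is the map
$$\alpha\mapsto(g_{ij}g_{jk}-g_{ik})(\alpha)=\tfrac14\,\alpha\circ\Phi(m_{jk},m_{ij})+(\nu_{ij}+\nu_{jk}-\nu_{ik})(\alpha).$$
Its class is $-\frac14\Phi(a+b,a+b)$.

This class comes from $\mathcal L\otimes\Theta$, so it is invariant under reversal. Reversal fixes $\Phi(a,a)$ and $\Phi(b,b)$ and changes the sign of $\Phi(a,b)+\Phi(b,a)$. Hence the last sum vanishes. $\square$

**3.4. Proposition (The obstruction for a $(1,1)$-class).** *For $\omega\in H^1(M,\Omega^1)$, we have $o(j(\omega))=0$ if and only if*
$$A^2(u,v)w=\omega^2(u,v)w+\tfrac12\omega^2(u,w)v-\tfrac12\omega^2(v,w)u\tag{3}$$
*in $H^2(M,\Omega^2\otimes\mathcal End\,\Theta)$. In this case,*
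$$p_2=(n+1)\omega^2,\qquad(n+1)p_3=p_1p_2.\tag{4}$$

*Proof.* Put $b=j(\omega)$ and $\Psi(u,v)=\omega(u)\omega(v)$. The class $\Psi$ is skew and equals $\frac12\omega^2$. Expanding, we get
$$\begin{aligned}
b(b(u,v),w)&=-2\Psi(u,v)w+\Psi(u,w)v-\Psi(v,w)u,\\
b(u,b(v,w))&=\Psi(u,v)w-\Psi(u,w)v+2\Psi(v,w)u.
\end{aligned}$$
So $\Phi(b,b)(u,v,w)=\Psi(v,w)u-\Psi(u,v)w$. Since $a$ is symmetric,
$$\Phi(a,a)(u,v,w)-\Phi(a,a)(v,u,w)=A^2(u,v)w.$$
Thus (3) says that the alternation of $o(b)$ in $u,v$ vanishes.

This alternation is injective on $\mathcal L$: a form in its kernel is totally symmetric and has zero cyclic sum. Being $\mathrm{GL}_n$-equivariant, it is a split injection, hence injective on cohomology. This proves the first assertion.

The trace of (3) in $w$ gives $p_2=(n+1)\omega^2$. Now multiply (3) by $A$ and take the trace. The last two terms contribute total alternations of $\omega^2(u,a(t,v))$, which vanish because $a$ is symmetric. Therefore $p_3=p_1\omega^2$, and (4) follows. $\square$

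**3.5. Proposition (Restriction to a subvariety).** *Let $Y\subset M$ be a smooth closed subvariety with normal bundle $\mathcal N$. Suppose that $\Theta_Y$ is a direct summand of $\Theta_M|_Y$ and that $H^1(Y,\Omega_Y^2\otimes\mathcal N)=0$. If the equation $o(b)=0$ has a solution on $M$, then it has a solution on $Y$.*

*Proof.* Restrict $a$ and $b$ to $Y$ and to arguments in $\Theta_Y$. The Atiyah class of $\Theta_Y\oplus\mathcal N$ is block diagonal, so $a$ restricts to the Atiyah class of $\Theta_Y$. The $\mathcal N$-component of $b$ vanishes by assumption, so $b$ restricts to a class $b_Y\in H^1(Y,\Omega_Y^2\otimes\Theta_Y)$. Hence $o(b)$ restricts to the image of $o(b_Y)$ under the split inclusion $\Theta_Y\to\Theta_M|_Y$. $\square$

## 4. Applications to Hermitian symmetric spaces

### 4.1. Homogeneous bundles on quadrics

Let $Q^n$ be the smooth quadric of dimension $n\ge3$, with hyperplane class $h$. It is a homogeneous space of $G=\mathrm{Spin}_{n+2}$. An irreducible homogeneous bundle is given by a weight $(\lambda_1;\lambda_2,\lambda_3,\dots)$, where $(\lambda_2,\lambda_3,\dots)$ is dominant for $\mathrm{Spin}_n$.

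The bundles $\mathcal O(1)$, $\Theta$ and $\Omega^1$ have weights $(1;0,\dots)$, $(1;1,0,\dots)$ and $(-1;1,0,\dots)$. The *spinor bundles* have weights $(\frac12;\frac12,\dots,\pm\frac12)$, with the minus sign allowed only for even $n$.

By Bott's theorem [1], the group $H^1$ of an irreducible bundle is non-zero if and only if
$$(\lambda_2-1,\ \lambda_1+1,\ \lambda_3,\dots)\tag{5}$$
is dominant for $G$. It is then the irreducible $G$-module with this highest weight. In particular, $H^1=0$ whenever $\lambda_1<-1$. Hence
$$H^1(Q^n,\Omega^2\otimes\mathcal N)=0\quad\text{if $\mathcal N$ is a spinor bundle or $\mathcal O(k)$ with $k\le0$.}\tag{6}$$

**4.2. Lemma ($H^1(Q^n,\Omega^2\otimes\Theta)$).** *This group is $\mathbb Cj(h)$ for $n\ge5$. For $n=3$ it is $\mathbb Cj(h)\oplus V$, where $V=\mathbb C^5$ is the vector representation.*

*Proof.* The fiber of the bundle is $\bigwedge^2W\otimes W$, where $W=\mathbb C^n$, and all its summands have $\lambda_1=-1$. By (5), only those of highest weight $(k,0,\dots,0)$ with $k\ge1$ contribute to $H^1$.

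For $n\ge5$, the fiber is the sum of $W$, $\bigwedge^3W$ and the module of highest weight $(2,1,0,\dots)$. Only $W$ contributes, and it corresponds to $j(\Omega^1)$. For $n=3$, the highest weights are $0,1,2$, and the last one contributes $V$. $\square$

For $n\ge5$, this is a case of Onishchik's calculation [10]. The summand $V$ for $Q^3$ does not appear in the tables of [10], and we have to treat it separately.

**4.3. Lemma (The three-dimensional quadric).** *If $o(b)=0$ on $Q^3$, then $b\in\mathbb Cj(h)$.*

*Proof.* Let $R$ be the Levi factor of the isotropy group and $\mathfrak n$ the nilradical of its Lie algebra. For a finite-dimensional $G$-module $U$ and a homogeneous bundle $\mathcal E$ with fiber $E$, there is an isomorphism [1]
$$\operatorname{Hom}_G(U,H^q(Q^3,\mathcal E))\simeq H^q(\mathfrak n,\operatorname{Hom}(U,E))^R,$$
compatible with cup products. The algebra $\mathfrak n$ is abelian and acts trivially on the fibers of tensor bundles. For these bundles, a coboundary therefore vanishes on $(x_1,\dots,x_q;s)$ whenever all the $x_i\in\mathfrak n$ annihilate $s\in U$.

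Identify $\mathfrak n$ and the tangent space with $W=\mathbb C^3$ as $\mathrm{SO}_3$-modules. Their central weights are $-1$ and $1$. Write $V=\mathbb Ce_+\oplus W\oplus\mathbb Ce_-$, with central weights $1,0,-1$. An element $x\in\mathfrak n$ acts by
$$e_+\mapsto x,\qquad t\mapsto-(x,t)e_-\quad(t\in W),\qquad e_-\mapsto0.$$
Define an $R$-invariant $1$-cochain by $c(x)(e_\pm)=0$ and
$$c(x)(t)(u,u')=\det(x,u,u')\,t+\det(t,u,u')\,x,\qquad t\in W.$$
It is a cocycle because this expression is symmetric in $x$ and $t$.

Choose a basis $v,y,z$ of $W$ with $(v,v)=(v,y)=0$ and $\det(v,y,z)=1$. The elements $v,y\in\mathfrak n$ annihilate $v\in V$. Set $b_1=c(v)(v)$ and $b_2=c(y)(v)$. Then
$$b_1(y,z)=2v,\qquad b_2(y,z)=y,\qquad b_2(v,z)=-v.$$
Since $b_1\ne0$, the cocycle $c$ is not a coboundary. It therefore defines an embedding $t\mapsto\phi_t$ of $V$ onto the second summand of Lemma 4.2.

The $G$-map $t\otimes t'\mapsto\Phi(\phi_t,\phi_{t'})$ is represented by a $2$-cocycle whose value on $(v,y;v\otimes v)$ is $\Phi(b_1,b_2)-\Phi(b_2,b_1)$. At $(y,z,z)$, this tensor equals
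$$b_1(y,z)-b_2(2v,z)=4v\ne0.$$
The element $v\otimes v$ lies in the irreducible module $S_0^2V$ of trace-free symmetric tensors. Hence our $G$-map is injective on $S_0^2V$.

Now write $b=\kappa\,j(h)+\phi_t$ with $\kappa\in\mathbb C$. All terms of $o(b)$ except $\Phi(\phi_t,\phi_t)$ lie in the isotypic components of $\mathbb C$ and $V$. So $o(b)=0$ forces the trace-free part of $t\otimes t$ to vanish, whence $t=0$. $\square$

**4.4. Theorem (Quadrics).** *Let $n=3$ or $n\ge5$. Then $o(b)\ne0$ for every $b\in H^1(Q^n,\Omega^2\otimes\Theta)$, and $Q^n$ has no $2$-smooth thickening.*

*Proof.* By Lemmas 4.2 and 4.3, a solution would have the form $j(\omega)$, so (4) would hold. The Euler sequence and the normal sequence give $p_k=(n+2-2^k)h^k$ for $k\ge1$. Therefore
$$(n+1)p_3-p_1p_2=\big((n+1)(n-6)-n(n-2)\big)h^3=-3(n+2)h^3\ne0,$$
a contradiction. The last assertion follows from Proposition 3.3. $\square$

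The quadric $Q^4$ has to be excluded, since it is a Grassmannian.

**4.5. Theorem (Hermitian symmetric spaces).** *For a simply connected compact Hermitian symmetric space $M$, the following are equivalent:*

1. *$M$ has an NC-smooth thickening;*
2. *$M$ has a $2$-smooth thickening;*
3. *$M$ is a product of Grassmannians (projective spaces included).*

*Proof.* Example 2.3 gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear.

Suppose that an irreducible factor $M_1$ of $M$ is not a Grassmannian. By Cartan's classification [7], it appears in the following table, which also specifies a quadric $Y\subset M_1$ and its normal bundle. Here $\mathcal S$ denotes a spinor bundle on $Y$.

| $M_1$ | $Y$ | Normal bundle |
|---|---|---|
| $Q^n$, $n=3$ or $n\ge5$ | $Q^n$ | $0$ |
| $\mathrm{LG}(l,2l)$, $l\ge3$ | $\mathrm{LG}(2,4)=Q^3$ | $\mathcal S^{\oplus(l-2)}\oplus$ trivial |
| $\mathrm{OG}(l,2l)$, $l\ge5$ | $\mathrm{OG}(4,8)=Q^6$ | $\mathcal S^{\oplus(l-4)}\oplus$ trivial |
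| $E_6/P_1$ | $Q^8$ | $\mathcal S$ |
| $E_7/P_7$ | $Q^{10}$ | $\mathcal S\oplus\mathcal O$ |

In the second and third rows, the tangent bundle is $S^2\mathcal U^*$ or $\bigwedge^2\mathcal U^*$, where $\mathcal U$ is the tautological bundle. The restriction $\mathcal U^*|_Y$ is the sum of $\mathcal S$ and a trivial bundle. This gives the normal bundle and splits the normal sequence.

In the last two rows, $Y$ is the orbit of the base point under the Levi subgroup of type $D_5$ or $D_6$ obtained by deleting the node $6$ or $1$, respectively, in Bourbaki's numbering. In the corresponding grading of the Lie algebra, the part of degree one is a half-spin module, and the part of degree two is $0$ or $\mathbb C$. The normal bundle has rank $8$ or $17$ and is a homogeneous quotient of the trivial bundle whose fiber is the sum of these parts. So it is as stated. The one-parameter subgroup defining the grading fixes $Y$ and acts on the normal bundle with positive weights, which splits the normal sequence.

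The other factors of $M$ add only trivial summands to the normal bundle. By (6), Proposition 3.5 applies to $Y\subset M$. Theorem 4.4 and Proposition 3.3 now show that $M$ has no $2$-smooth thickening. $\square$

**4.6. Theorem (Further varieties without thickenings).** *Let $X$ be a smooth projective variety.*

1. *The product $Q^3\times X$ has no $2$-smooth thickening.*
2. *If $\dim X\ge5$, then three blow-ups with smooth centers transform $X$ into a variety with no $2$-smooth thickening.*

*Proof.* For (1), apply Proposition 3.5 and Theorem 4.4 to $Q^3\times\{x\}$.

For (2), blow up a point and choose a quadric $Y=Q^3$ in a linear subspace $\mathbb P^4$ of the exceptional divisor. Its normal bundle is filtered by line bundles $\mathcal O(k)$ with $k\in\{2,1,-1\}$. Blow up the ambient variety along a smooth hyperplane section of $Y$. The strict transform of $Y$ is isomorphic to $Y$, and its normal bundle is tensored by $\mathcal O(-1)$.

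After doing this twice, the normal bundle $\mathcal N$ is filtered by line bundles $\mathcal O(k)$ with $k\le0$. Bott's theorem gives $H^1(Y,\Theta_Y\otimes\mathcal N^*)=0$, so the normal sequence splits. By (6), $H^1(Y,\Omega_Y^2\otimes\mathcal N)=0$. We conclude as in (1). $\square$

## 5. Surfaces

Let $M$ be a projective surface, with canonical bundle $K$ and signature $\sigma(M)=\frac13(c_1^2-2c_2)$. Since $j$ is now an isomorphism, every $1$-smooth thickening of $M$ is one of the $\mathcal R_{j(\omega)}$ of Subsection 3.1.

**5.1. Proposition (The signature equation).** *We have $o(j(\omega))=0$ if and only if $\int_M\omega^2=\sigma(M)$.*

*Proof.* In dimension two, $\omega^2(u,w)v-\omega^2(v,w)u=\omega^2(u,v)w$. So (3) becomes $A^2=\frac32\omega^2\,\mathrm{id}$. Its trace is the equation $c_1^2-2c_2=3\omega^2$, and it remains to show that the trace-free part of $A^2$ always vanishes.

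That part has coefficients in $\Omega^2\otimes\mathcal End_0\Theta\simeq S^2\Omega^1$. It is obtained by a $\mathrm{GL}_2$-equivariant linear map from
$$a\cup a\in H^2\big(M,\textstyle\bigwedge^2(S^2\Omega^1\otimes\Theta)\big),$$
and so is the class $(\operatorname{tr}A)\circ a$. The linear map giving the latter is non-zero, as one sees by pairing a tensor of non-zero trace with a general trace-free tensor.

As $\mathrm{SL}_2$-modules, the fiber of $S^2\Omega^1\otimes\Theta$ is $S^3\oplus S^1$, and
$$\textstyle\bigwedge^2(S^3\oplus S^1)=2S^4\oplus S^2\oplus2S^0.$$
Since $S^2$ occurs once, the trace-free part of $A^2$ is a constant multiple of $(\operatorname{tr}A)\circ a$. This class vanishes by (1). $\square$

**5.2. Lemma (A vanishing property).** *The condition*
$$H^2(M,(\Omega^1)^{\otimes m}\otimes\Theta)=0\quad\text{for all }m\ge4\tag{7}$$
*holds for every surface of general type. Every projective surface has a blow-up at finitely many points that satisfies* (7).

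*Proof.* By Serre duality, (7) says that the bundle $\mathcal E_m=\Theta^{\otimes(m+1)}\otimes K^2$ has no non-zero sections for $m\ge4$. By Hartogs' theorem, a section on a blow-up of a surface descends to that surface.

In the case of general type we may therefore assume $M$ minimal, so that $K$ is nef and big. Then $\Theta$ is slope semistable with respect to $K$ [4], and tensor products of $K$-semistable bundles are $K$-semistable [6]. Thus $\mathcal E_m$ is semistable of slope $\frac12(3-m)K^2<0$, and it has no non-zero sections.

Now let $X$ be any projective surface. Choose a very ample line bundle $H$ such that $\Omega_X^1\otimes H$ and $K_X^{-2}\otimes H$ are globally generated. Let $M$ be the blow-up of the $19^2H^2$ base points of a general pencil in $|19H|$. Suppose that $\mathcal E_m$ has a non-zero section on $M$, and let $s$ be the corresponding section on $X$.

We claim that the order of vanishing $\nu$ of $s$ at a base point is at least $(m-3)/3$. Take local analytic coordinates $x,y$ there. The lowest homogeneous part of $s$ is a Fourier component for the circle action, so it is also regular on the blow-up. In the chart $x=t$, $y=tu$, it is a sum of terms
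$$f(u)\,t^e\,\xi\otimes(dt\wedge du)^2,\qquad e\ge0,$$
where $\xi$ is a tensor monomial with $l$ factors $\partial_u$ and $m+1-l$ factors $\partial_t$. Comparing weights under scaling gives $\nu=e+l-2$.

Along the exceptional curve, the tangent bundle of the curve, its normal bundle and $K$ have degrees $2$, $-1$ and $-1$. The terms with the smallest $e$ therefore give a non-zero section of a sum of line bundles of degree
$$e+2l-(m+1-l)-2=e+3l-m-3.$$
Hence $3(\nu+2)\ge e+3l\ge m+3$, which proves the claim.

By the choice of $H$, the bundle $\mathcal E_m$ on $X$ embeds into a sum of copies of $H^{m+2}$. So there is a divisor in $|(m+2)H|$ with multiplicity at least $(m-3)/3$ at each base point. Intersecting it with a general member of the pencil, we get $3(m+2)\ge19(m-3)$. This is false for $m\ge4$. $\square$

We can now prove the existence theorem.

**5.3. Theorem (Thickenings of surfaces).** *Let $M$ be a projective surface satisfying* (7), *and let $\omega\in H^{1,1}(M)$. The thickening $\mathcal R_{j(\omega)}$ extends to an NC-smooth thickening if and only if*
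$$\int_M\omega^2=\sigma(M).$$
*Consequently, every surface of general type has an NC-smooth thickening, and every projective surface has a blow-up that has one.*

*Proof.* Necessity follows from Propositions 3.3 and 5.1.

For sufficiency, note that $H^2$ is right exact on coherent sheaves on a surface. Lemma 2.4 and (7) therefore give
$$H^2(M,\mathcal P^{2,2}\otimes\Theta)=0,\qquad H^2(M,\mathcal P^d\otimes\Theta)=0\quad\text{for }d\ge3.$$
By the first equality, $H^2(M,\mathcal P^2\otimes\Theta)$ injects into $H^2(M,\mathcal L\otimes\Theta)$. If $\int_M\omega^2=\sigma(M)$, Propositions 3.3 and 5.1 then show that the obstruction class of $\mathcal R_{j(\omega)}$ vanishes, so it extends to a $2$-smooth thickening. By the second equality, no further obstruction arises. The inverse limit of successive extensions is NC-smooth.

Finally, the equation has a solution. Take a Kähler class $\omega_0$ and put $\omega=t\omega_0$, where $t\in\mathbb C$ satisfies $t^2\int_M\omega_0^2=\sigma(M)$. The last assertion now follows from Lemma 5.2. $\square$

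**5.4. Comment and open problem.** If $\sigma(M)\ne0$, the standard thickening does not extend even to order two, so the regluing by a $(1,1)$-class is indispensable. Condition (7) fails for some surfaces, for example for K3 surfaces, and the arguments above do not decide whether a K3 surface has an NC-smooth thickening. Thus it remains open whether three is the least dimension of a counterexample.

## References

[1] Bott R., Homogeneous vector bundles. Ann. of Math. 66 (1957) 203–248.

[2] Cortiñas G., The structure of smooth algebras in Kapranov's framework for noncommutative geometry. J. Algebra 281 (2004).

[3] Dyer B., Polishchuk A., NC-smooth algebroid thickenings for families of vector bundles and quiver representations. Compos. Math. 155 (2019).

[4] Enoki I., Stability and negativity for tangent sheaves of minimal Kähler spaces. In: Geometry and Analysis on Manifolds. Lecture Notes in Math. 1339, Springer, 1988.

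[5] Feigin B., Shoikhet B., On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebra. Math. Res. Lett. 14 (2007).

[6] Greb D., Kebekus S., Peternell T., Movable curves and semistable sheaves. Int. Math. Res. Not. 2016, no. 2.

[7] Helgason S., Differential Geometry, Lie Groups, and Symmetric Spaces. Academic Press, 1978.

[8] Kapranov M., Noncommutative geometry based on commutator expansions. J. Reine Angew. Math. 505 (1998) 73–118.

[9] Kapranov M., Rozansky–Witten invariants via Atiyah classes. Compos. Math. 115 (1999) 71–113.

[10] Onishchik A., Non-split supermanifolds associated with the cotangent bundle. Commun. Math. 30 (2022), no. 3; doi:10.46298/cm.9613.

[11] Orem H., Formal geometry for noncommutative manifolds. Preprint, 2014.

[12] Polishchuk A., Tu J., DG-resolutions of NC-smooth thickenings and NC-Fourier–Mukai transforms. Math. Ann. 360 (2014) 79–156.

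[13] Toda Y., Non-commutative thickening of moduli spaces of stable sheaves. Compos. Math. 153 (2017).
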